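# The Brill–Noether relations among divisors on the moduli space of pointed curves fail in positive characteristic

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The Brill–Noether divisors on $\overline{\mathcal M}_g$ have proportional classes [EH1]. Eisenbud and Harris found a similar relation on $\overline{\mathcal M}_{g,1}$ [EH2], and Logan extended it to any number of marked points [L1]. He proved that every divisor of Brill–Noether type on $\overline{\mathcal M}_{g,n}$ is a combination of pullbacks from $\overline{\mathcal M}_{g,2}$, and that these divisors span a space of dimension $1+n+\binom n2$. He worked in characteristic $0$ and expected this hypothesis to be superfluous.

I will show that both statements are false in every sufficiently large positive characteristic. Once $n\ge g+4$, no linear constraint survives on the locus of curves of compact type.

Throughout, $k$ is algebraically closed of characteristic $p>0$, the genus $g$ is at least $3$, and the marked points $x_j$ are indexed by $N=\{1,\dots,n\}$. Classes are taken on the moduli stack. As in characteristic $0$, the group $\operatorname{Pic}\overline{\mathcal M}_{g,n}\otimes\mathbf Q$ has a basis consisting of $\lambda$, $\delta_0$, the $\psi_j$, and the classes $\delta_{i;S}=\delta_{g-i;N\setminus S}$ [AC], [M]. Its dimension is $(g+1)2^{n-1}+1$.

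**Definition.** Choose $r$, $d$ and ramification sequences $Z_1,\dots,Z_n$ with
$$g-(r+1)(g-d+r)-\sum Z_{j,l}=-1.$$
Consider the smooth pointed curves that have a $g^r_d$ with ramification at least $Z_j$ at each $x_j$. The closure of a codimension-1 component of this locus is a *divisor of Brill–Noether type*. Let $B\subseteq\operatorname{Pic}\overline{\mathcal M}_{g,n}\otimes\mathbf Q$ be the span of all such divisors.

In particular, no boundary divisor is itself counted as being of Brill–Noether type.

**Theorem 1.1** Let $n\ge2$ and $p>n+g$.

1. $B$ contains $\delta_{q;U}$ whenever $q\le g-2$ and $|U|\ge q+2$.
2. If $n\ge g+4$, then $B$ and $\delta_0$ together span $\operatorname{Pic}\overline{\mathcal M}_{g,n}\otimes\mathbf Q$.

**Corollary 1.2** For $n\ge2$ and $p>n+g$, some divisor of Brill–Noether type on $\overline{\mathcal M}_{g,n}$ is not a linear combination of classes pulled back from $\overline{\mathcal M}_{g,n-1}$. If also $n\ge g+4$, then $\dim B\ge(g+1)2^{n-1}$.

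These results follow from an exact formula, valid for every $p$, for a family of divisors defined by pencils.

**Definition.** A *weighting* $m$ consists of an index $o\in N$ and integers $0\le m_j\le p-1$ for $j\ne o$, such that
$$d=g+\sum_{j\ne o}m_j$$
is less than $p(g+1)$. Put $a=\lfloor d/p\rfloor$, so that $a\le g$, and write $m_S=\sum_{j\in S}m_j$.

Each separating boundary class can be written uniquely as $\delta_{i;S}$ with $o\notin S$. For such a pair, let $h=i+m_S$, and let $s$ be the integer of the interval $[a-g+i,\ i]$ nearest to $\lfloor h/p\rfloor$. Then $0\le s\le h$. Let $G$ consist of the first $s$ positive multiples of $p$ and the first $h-s$ positive integers prime to $p$. Define $w_{i;S}$ to be the sum of the elements of $G$.

**Theorem 1.3** Let $m$ be a weighting. The smooth curves with a $g^1_d$ having ramification at least $(0,d-1)$ at $x_o$ and $(0,m_j)$ at the other $x_j$ form a divisor. Its closure $D_m$, taken with the multiplicities given by the determinant of Section 2, has class
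$$\binom{d+1}2\psi_o+\sum_{j\ne o}\binom{m_j+1}2\psi_j-\lambda-\sum_{o\notin S}w_{i;S}\,\delta_{i;S}.$$

The expected dimension here is $d-g-1-\sum m_j=-1$, so the components of $D_m$ are of Brill–Noether type. For $m=0$ we recover Cukierman's class of the Weierstrass divisor [C], and our determinant is a version of his Wronskian. When $s=\lfloor h/p\rfloor$, the coefficient $w_{i;S}$ equals $\binom{h+1}2$. Otherwise it is larger, because one component of the reducible curve carries too many $p$th powers.

The closest earlier work in characteristic $p$ is Osserman's. He showed that the Brill–Noether theorem holds with ramification imposed at two points, and noted that inseparable series make it fail for more points [O2]. He also proved it for separable pencils [O1]. Lemma 2.1 below is a form of the deformation argument behind the latter result.

The results fall short of the question that motivated [L1]: they give no new case of the Kodaira dimension of $\overline{\mathcal M}_{g,n}$. I also do not know whether $\delta_0\in B$, or what $B$ is when $p$ is small.

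## 2. The Irreducible Case

Fix a weighting. A pencil with ramification at least $(0,d-1)$ at $x_o$ has the form $\langle1,f\rangle\subseteq H^0(\mathcal O(dx_o))$. The remaining conditions say that
$$\operatorname{ord}_{x_j}\bigl(f-f(x_j)\bigr)>m_j\qquad(j\ne o).\tag{1}$$
Since $m_j<p$, every $p$th power regular at the $x_j$ satisfies (1).

Let $\pi$ be the universal stable curve and $I_j$ the ideal of $x_j$. Let $\mathcal O'\subseteq\mathcal O$ and $\mathcal A\subseteq\mathcal O(dx_o)$ be the subsheaves defined by (1). These are flat modules over the structure sheaf of the base. If $\mathbf E$ is the Hodge bundle, there is an exact sequence
$$0\to\bigoplus_{j\ne o}\pi_*\bigl(I_j/I_j^{m_j+1}\bigr)\to R^1\pi_*\mathcal O'\to\mathbf E^\vee\to0.$$
Thus the coboundary
$$\pi_*\bigl(\mathcal O(dx_o)/\mathcal O\bigr)\longrightarrow R^1\pi_*\mathcal O'$$
is a map of vector bundles of rank $d$, and it commutes with base change. Its cokernel is $R^1\pi_*\mathcal A$, and its kernel at a curve $C$ is $H^0(C,\mathcal A)/k$.

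Let $F$ be its determinant. On $\mathcal M_{g,n}$ the zeros of $F$ are exactly the curves of Theorem 1.3. Taking first Chern classes, we see that $F$ is a section of a line bundle of class
$$\binom{d+1}2\psi_o+\sum_{j\ne o}\binom{m_j+1}2\psi_j-\lambda.\tag{2}$$
We must show that $F\ne0$ and find its orders along the boundary. Both steps use the next lemma.

**Definition.** Let $C$ be a smooth connected projective curve with distinct points $P_1,\dots,P_r$, where $r\ge1$, and formal coordinates $z_j$ at them. Let $\Lambda$ be a $k$-subspace with
$$\bigoplus z_j^Lk[[z_j]]\subseteq\Lambda\subseteq\bigoplus z_j^{-L}k[[z_j]]$$
for some $L$. Write $H^0(\Lambda)$ and $H^1(\Lambda)$ for the kernel and cokernel of
$$\Gamma\bigl(C\setminus\{P_1,\dots,P_r\},\mathcal O\bigr)\longrightarrow\Bigl(\bigoplus k((z_j))\Bigr)/\Lambda .$$
The difference of their dimensions, $\chi(\Lambda)$, is given by Riemann–Roch.

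**Lemma 2.1** Fix the genus and $\Lambda$, and let the curve, points and coordinates be general. If $H^1(\Lambda)\ne0$, then every element of $H^0(\Lambda)$ is a $p$th power.

*Proof.* Take $L$ large. Only the coordinates modulo $z_j^{2L+1}$ matter, so the data form a smooth irreducible stack. On this stack, $H^0$ and $H^1$ are the pointwise kernel and cokernel of the map of vector bundles
$$H^0\Bigl(\mathcal O\bigl(L\textstyle\sum P_j\bigr)\Bigr)\longrightarrow\Bigl(\bigoplus z_j^{-L}k[[z_j]]\Bigr)/\Lambda .$$
Near a general point this map has constant rank. Hence any $f\in H^0(\Lambda)$ extends to every first-order deformation.

Let $v\in\bigoplus k((z_j))\,\partial/\partial z_j$. Regluing the formal discs by $v$ gives a first-order deformation in which the affine curve is constant and Laurent expansions are changed by $1+\epsilon v$. An extension $f+\epsilon f_1$ of $f$ satisfies $f_1+v(f)\in\Lambda$. So $v(f)$ vanishes in $H^1(\Lambda)$.

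If $df\ne0$, then every element of $\bigoplus k((z_j))$ has the form $v(f)$, and $H^1(\Lambda)=0$. Therefore $df=0$. ∎

The following is a special case of [O2, Thm. 1.1], but it also follows quickly from the lemma.

**Lemma 2.2** Let $u\ge0$ and $v\ge1$ satisfy $u-v<\gamma$. On a general curve of genus $\gamma$ with general points $P,Q$, we have $H^0(uP-vQ)=0$. In particular $H^0(\gamma P)=k$.

*Proof.* We use induction on $u$. Suppose that $\varphi$ is a nonzero section, so that $u\ge v\ge1$. The Euler characteristic is at most $0$, so $H^1\neq0$. By Lemma 2.1, $\varphi$ is the $p$th power of a section of $\lfloor u/p\rfloor P-\lceil v/p\rceil Q$. This divisor has degree at most $(u-v)/p<\gamma$, and $\lfloor u/p\rfloor<u$. That contradicts the inductive hypothesis. For the last statement, take $u=\gamma$ and $v=1$. ∎

**Proposition 2.3** $F$ does not vanish at a general irreducible nodal curve. In particular $F\neq0$.

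*Proof.* Let $C$ be the normalization, of genus $g-1$, and let $P,Q$ lie over the node. The sections of $\mathcal A$ are the functions in $H^0(C,dx_o)$ that satisfy (1) and $f(P)=f(Q)$. These conditions define a subspace $\Lambda$ with $\chi(\Lambda)=1$.

Suppose there is a nonconstant section $f$. Then $H^1(\Lambda)\ne0$, so $f=\varphi^p$ by Lemma 2.1. Here $\varphi\in H^0(C,ax_o)\subseteq H^0(C,gx_o)$ and $\varphi(P)=\varphi(Q)$. By Lemma 2.2 the space $H^0(C,gx_o)$ has dimension at most $2$. A nonconstant element of it therefore takes different values at two general points, which is a contradiction. ∎

## 3. The Reducible Case

Theorem 1.3 follows from (2), Proposition 2.3 and the next result.

**Proposition 3.1** For $o\notin S$, the order of $F$ along $\Delta_{i;S}$ is $w_{i;S}$.

*Proof.* Take a general point of $\Delta_{i;S}$. It consists of a curve $X$ of genus $g-i$ containing $x_o$ and a curve $Y$ of genus $i$, joined at $P\in X$ and $Q\in Y$. Choose general formal coordinates $z$ at $P$ and $y$ at $Q$. Smooth the node by $zy=t$, keeping $X\setminus P$ and $Y\setminus Q$ constant. This family over $k[[t]]$ is transverse to $\Delta_{i;S}$, so we need the order of $F$ in $t$.

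We will expand $F$ as a sum of products of minors. This is a finite form of the familiar Plücker expansion of a tau function.

Let $L=pb+1$ with $b$ large, and work over $R=k[t]/t^L$. The completed local ring of the node embeds in $R((z))\oplus R((y))$. Its image consists of the pairs $(\sum\alpha_lz^l,\sum\beta_ly^l)$ on which the following linear forms vanish:
$$\alpha_0-\beta_0,\qquad\beta_{-l}-t^l\alpha_l\quad(l>0),\qquad\alpha_l-t^{-l}\beta_{-l}\quad(l<0).\tag{3}$$
Thus $H^1(\mathcal A)$ over $R$ is the cokernel of the map
$$\bigl(\Gamma(X\setminus P,\mathcal A)\oplus\Gamma(Y\setminus Q,\mathcal A)\bigr)\otimes R\longrightarrow\bigoplus_{l\in\mathbf Z}R$$
whose rows are the forms (3).

The constant functions map onto the summand $l=0$, so we can remove both. The rows with $|l|\ge L$ record only poles of order at least $L$. They do not involve $t$, and they define a surjective map because $L$ is large. We can therefore restrict to their kernel.

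Let $A_X$ and $A_Y$ be the spaces of sections with a pole of order less than $L$ at $P$ and at $Q$ respectively, taken modulo constants. By Riemann–Roch,
$$\dim A_X=L-1+h,\qquad\dim A_Y=L-1-h.$$
What remains is a square matrix on $(A_X\oplus A_Y)\otimes R$, with rows indexed by $I=\{l:0<|l|<L\}$. Its determinant and $F$ generate the same ideal of $R$, namely the Fitting ideal of $H^1(\mathcal A)$.

Expanding along the columns of $A_X$, we find that this determinant is
$$\sum_J\pm\,t^{e(J)}\alpha_J\beta_J .\tag{4}$$
Here $J$ runs over the subsets of $I$ of size $L-1+h$. The factor $\alpha_J\in k$ is the determinant of the forms $\alpha_l$, $l\in J$, on $A_X$. The factor $\beta_J\in k$ is the determinant of the forms $\beta_{-l}$, $l\in I\setminus J$, on $A_Y$. The exponent is
$$e(J)=\sum_{l\in J,\ l>0}l+\sum_{l\in I\setminus J,\ l<0}|l|=\binom L2+\sum_{l\in J}l .$$

The $p$th powers force many terms of (4) to vanish. There are $2b$ multiples of $p$ in $I$. Suppose that $b+\sigma$ of them lie in $J$.

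The $p$th powers of the elements of $H^0(X,ax_o+bP)$ give a subspace of $A_X$ of dimension at least $a+b-g+i$. Every $\alpha_l$ with $p\nmid l$ vanishes on this subspace. Hence $\alpha_J\ne0$ requires $b+\sigma\ge a+b-g+i$. In the same way, $H^0(Y,bQ)$ gives a subspace of $A_Y$ of dimension at least $b-i$, and $\beta_J\ne0$ requires $b-\sigma\ge b-i$. So a nonzero term has
$$a-g+i\le\sigma\le i.\tag{5}$$

For fixed $\sigma$, the exponent is minimized by a unique set $J_\sigma$. It takes the smallest available multiples of $p$ and the smallest available nonmultiples. To pass from $J_\sigma$ to $J_{\sigma+1}$, we remove the largest nonmultiple and add the next multiple. The differences $e(J_{\sigma+1})-e(J_\sigma)$ are therefore nonzero and strictly increasing in $\sigma$.

Without the constraint (5), the minimum is attained by $\{l\in I:l\le h\}$, which has $\sigma=\lfloor h/p\rfloor$. Subject to (5), it is attained only by
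$$J_s=\{l\in I:l<0\}\cup G,$$
and $e(J_s)=w_{i;S}$. Since we may take $L>w_{i;S}$, it remains to show that neither $\alpha_{J_s}$ nor $\beta_{J_s}$ is zero.

Suppose that $\alpha_{J_s}=0$. Then there is a nonconstant $f\in H^0(X,dx_o)$ that satisfies (1) at the marked points of $X$ and has $\alpha_l=0$ for all $l\in G$. Since $|G|=h$, these conditions have $\chi=1$. The constants also satisfy them, so $H^1\ne0$.

Lemma 2.1 now gives $f=\varphi^p$ with $\varphi\in H^0(X,ax_o)$. Since $p,2p,\dots,sp$ lie in $G$, the function $\varphi-\varphi(P)$ is a nonzero section of $ax_o-(s+1)P$. But $a-s-1<g-i$ by (5), which contradicts Lemma 2.2.

Suppose that $\beta_{J_s}=0$. Then there is a nonconstant function $f$ on $Y\setminus Q$ that satisfies (1) for $j\in S$, and whose polar part involves only the $y^{-l}$ with $l\in G$. These conditions have $\chi=1-i-m_S+h=1$, so again $f=\varphi^p$. The multiples of $p$ in $G$ are at most $sp$, so $\varphi\in H^0(Y,sQ)$. As $s\le i$, this also contradicts Lemma 2.2. ∎

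## 4. The Span

From now on $n\ge2$ and $p>n+g$. Let $V\subseteq B$ be the span of the classes $D_m$, for all weightings and all choices of $o$. Let $Z_m$ be the class obtained from the formula of Theorem 1.3 by replacing each $w_{i;S}$ with $\binom{h+1}2$. Then $D_m=Z_m-E_m$, where
$$E_m=\sum_{o\notin S}\varepsilon_{i;S}\,\delta_{i;S},\qquad\varepsilon_{i;S}=w_{i;S}-\binom{h+1}2 .$$

**Lemma 4.1** For every weighting, $Z_m$ and $E_m$ lie in $V$.

*Proof.* If $\sum m_j\le2$, then $d<p$. In that case $s=\lfloor h/p\rfloor=0$ for all $(i,S)$, and $Z_m=D_m$. For fixed $o$, the class $Z_m$ is a polynomial of degree at most $2$ in the $m_j$. All its values are therefore linear combinations of those with $\sum m_j\le2$. ∎

**Definition.** A pair $(q,U)$ is *crowded* if $|U|\ge q+2$. We call $q$ its genus.

**Lemma 4.2** If $\varepsilon_{i;S}\ne0$, then one of the following holds.

1. $h\ge p(i+1)$, and $(i,S)$ is crowded of genus less than $a$.
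2. $h<p(a-g+i)$, and $(g-i,N\setminus S)$ is crowded of genus less than $a$.

*Proof.* We have $s\ne\lfloor h/p\rfloor$, so one of the two inequalities holds.

In the first case $m_S>(p-1)(i+1)$, so $|S|\ge i+2$. Also $h\le d$ gives $i<a$.

In the second case put $q=g-i$. Then $h\ge0$ gives $q<a$. The weights outside $S\cup\{o\}$ have sum $d-q-h>(p-1)q$. So $N\setminus S$ has at least $q+1$ elements besides $o$. ∎

*Proof of Theorem 1.1, part 1.* We show by induction on $q\le g-2$ that $\delta_{q;U}\in V$ for every crowded pair $(q,U)$. Put $i=g-q\ge2$. Choose $o\in U$ and a set $H\subseteq U\setminus\{o\}$ of size $q$, and let $K=N\setminus(H\cup\{o\})$.

For a nonempty set $T\subseteq K$, give weight $p-1$ to each element of $H$ and weight $0$ to each element of $K\setminus T$. Give the elements of $T$ positive weights with sum $p-i+1$. This is possible because $|T|<p-g$ and $i\ge2$. Then $d=p(q+1)+1$ and $a=q+1$.

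By Lemma 4.2, each term of $E_m$ comes from a crowded pair of genus at most $q$. Those of smaller genus lie in $V$ by induction. Case 1 of the lemma cannot occur in genus $q$, since there $h\le d-i<p(q+1)$.

What is left are the terms $\delta_{i;S}$ with $h<p$. For them $s=1$ and $G=\{1,\dots,h-1,p\}$, so $\varepsilon_{i;S}=p-h$. Such a set $S$ is disjoint from $H$. Writing $x_+=\max(x,0)$, we obtain
$$\sum_{S\subseteq K}\bigl(m_{T\setminus S}-1\bigr)_+\,\delta_{i;S}\in V.\tag{6}$$

Let $\eta_T$ be the sum of the $\delta_{i;S}$ over the sets $S\subseteq K$ that do not contain $T$. In particular $\eta_\emptyset=0$. Then (6) says that
$$\sum_{j\in T}m_j\,\eta_{\{j\}}-\eta_T\in V.$$
For $T=\{j\}$ the left side is $(p-i)\eta_{\{j\}}$. So every $\eta_{\{j\}}$ lies in $V$, and hence so does every $\eta_T$.

It follows that $V$ contains
$$\eta_K-\eta_T=\sum_{T\subseteq S\subsetneq K}\delta_{i;S}$$
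for every $T\subsetneq K$. Descending induction on $T$ gives $\delta_{i;T}\in V$ for all such $T$. Finally $N\setminus U$ is a proper subset of $K$, because $|U|\ge q+2$. ∎

For part 2 we need one class from outside $V$. Let
$$BN=(g+3)\lambda-\frac{g+1}6\delta_0-\sum_{i=1}^{\lfloor g/2\rfloor}i(g-i)\delta_i$$
on $\overline{\mathcal M}_g$, and let $\mathcal W$ be the Weierstrass class on $\overline{\mathcal M}_{g,1}$. We use the same names for their pullbacks. The class $\mathcal W$ lies in $V$, since it is $D_m$ for $m=0$.

**Lemma 4.3** $BN\in B+\mathbf Q\delta_0$.

*Proof.* For odd $g$, consider the curves with a $g^1_{(g+1)/2}$. For $g=2c-2$, consider the one-pointed curves with a $g^1_c$ ramified at the marked point. In characteristic $0$, each of these loci closes up to a divisor on $\overline{\mathcal M}_{g,1}$ of class $\mu BN+\nu\mathcal W$ with $\mu>0$. For odd $g$ this is [EH1, Thm. 1]. For even $g$ it is [L2, Thm. 4.5] or [FT, Cor. 1], which gives
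$$\mu=\frac{6c}{2c-1}\cdot\frac{(2c-4)!}{c!\,(c-2)!}.$$

Take the flat closure of this divisor over the Witt vectors of $k$. The moduli stack is smooth over this ring with irreducible special fiber, so the reduction of the divisor has the same class.

A smooth curve in the reduction carries a pencil of the given kind. A curve with two smooth components and one node in the reduction carries a limit of such pencils.

By [O2, Thm. 1.1], a general curve in any characteristic has no linear series of negative expected dimension when ramification is imposed at no more than two points. Each component of a general reducible curve in $\overline{\mathcal M}_{g,1}$ has at most two special points. By additivity of the Brill–Noether number, the reduction therefore contains no separating boundary divisor. The same theorem shows that the general smooth pointed curve has no such pencil.

So the reduction is a sum of divisors of Brill–Noether type and a multiple of $\Delta_0$. The same is true of its pullback to $\overline{\mathcal M}_{g,n}$. Since $\mathcal W\in B$ and $\mu\ne0$, the lemma follows. ∎

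*Proof of Theorem 1.1, part 2.* Now $n\ge g+4$, and so $p\ge11$. If $2\le i\le g-2$, then one of $(i,S)$ and $(g-i,N\setminus S)$ is crowded. By the proof of part 1, $V$ therefore contains every separating boundary class, except perhaps the $\delta_{1;S}$ with $|S|\le2$.

Choose integers $m_1,\dots,m_n\in[0,p-1]$ with sum $(p-1)(g+1)$. Omitting any one index $o$ gives a weighting with $d=p(g+1)-1-m_o$ and $a=g$. We extend the notation $m_S$ to sets containing $o$. For $|S|\le2$, we claim that the coefficient of $\delta_{1;S}$ in $E_m$ is $(p-1-m_S)_+$.

If $o\notin S$, then $s=1$ and $h=1+m_S<2p$. The coefficient is $(p-h)_+$, as claimed.

If $o\in S$, we use the pair $(g-1,N\setminus S)$, for which $s=g-1$ and $h=pg+p-2-m_S$. When $m_S\ge p-1$ we have $\lfloor h/p\rfloor=s$, and the coefficient is $0$. Otherwise $G=\{1,\dots,h+1\}\setminus\{pg\}$, and the coefficient is $h+1-pg=p-1-m_S$.

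This proves the claim, and hence
$$R(m)=\sum_{|S|\le2}(p-1-m_S)_+\,\delta_{1;S}\in V.\tag{7}$$

Apply (7) to
$$m=(1,\ p-2,\ 2,\ 2,\ p-5,\ p-1,\dots,p-1,\ 0,\dots,0),$$
where $p-1$ occurs $g-1$ times. Obtain $m^\pm$ by adding $\pm1$ to the first entry and $\mp1$ to the third. Among the sets of size at most $2$ that contain exactly one of the indices $1$ and $3$, only $\{1,2\}$ has $m_S=p-1$. Therefore
$$R(m^+)+R(m^-)-2R(m)=\delta_{1;\{1,2\}}.$$
By symmetry, $\delta_{1;S}\in V$ whenever $|S|=2$.

From here on, congruences are modulo $V$. We have $R(m^+)-R(m)\equiv\delta_{1;\{3\}}-\delta_{1;\{1\}}$. So all the $\delta_{1;\{j\}}$ are congruent to a single class $\xi$, and (7) gives
$$\delta_{1;\emptyset}\equiv(g+1-n)\,\xi .$$

For an arbitrary weighting, Lemma 4.1 now reads
$$\binom{d+1}2\psi_o+\sum_{j\ne o}\binom{m_j+1}2\psi_j-\lambda\equiv\left(g+1-n+\binom d2+\sum_{j\ne o}\binom{m_j+2}2\right)\xi .$$
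The second difference in $m_j$ gives $\psi_o+\psi_j\equiv2\xi$. This holds for all $o\ne j$, so every $\psi_j\equiv\xi$. Setting $m=0$ then gives $\lambda\equiv0$. Thus $V$, $\xi$ and $\delta_0$ span the rational Picard group.

Finally,
$$BN+\frac{g+1}6\delta_0\equiv-(g-1)\bigl(\delta_{1;\emptyset}+n\xi\bigr)\equiv-(g^2-1)\,\xi .$$
By Lemma 4.3, $\xi\in B+\mathbf Q\delta_0$, which completes the proof. ∎

*Proof of Corollary 1.2.* The bound on the dimension follows from part 2 of the theorem.

For the first statement, let $c_S$ denote the coefficient of $\delta_{0;S}$ in a given class when $|S|\ge2$, and let $c_{\{j\}}$ be minus the coefficient of $\psi_j$. The map that forgets $x_l$ pulls $\psi_j$ back to $\psi_j-\delta_{0;\{j,l\}}$, and $\delta_{0;S}$ back to $\delta_{0;S}+\delta_{0;S\cup\{l\}}$. The pullbacks of the other generators have all $c_S=0$.

Hence the linear form $\sum_{S\ne\emptyset}(-1)^{|S|}c_S$ vanishes on every pullback from $\overline{\mathcal M}_{g,n-1}$. It does not vanish on $\delta_{0;N}$, which lies in $B$ by part 1. ∎
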